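\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\slN}{\mathfrak{sl}(N)}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The $\mathfrak{sl}(N)$ Rasmussen Invariants Do Not Detect Tight Fibered Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hedden, a fibered knot in $S^3$ is strongly quasipositive, or equivalently supports the tight contact structure, exactly when its $\tau$ invariant equals its genus. We show that the analogous statement is false for the Rasmussen invariant, and for all of its $\slN$ generalizations at once. There is a hyperbolic fibered knot of genus $2$ that supports an overtwisted contact structure and has the largest possible $\slN$ Rasmussen invariant for every $N\geq 2$. As an application, we show that fibered knots with maximal Rasmussen invariants support infinitely many contact structures and that maximality can be destroyed by plumbing positive Hopf bands.
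\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

For an integer $N\geq 2$, let $s_N$ be the $\slN$ Rasmussen invariant \cite{Ras,Wu-filtration,Lobb-slice}, normalized so that $s_2$ is Rasmussen's $s$. It is a concordance homomorphism \cite{Lobb-gornik} and satisfies
\[
s_N(K)\leq 2(N-1)g_4(K)\leq 2(N-1)g(K),
\]
where $g_4$ and $g$ are the slice genus and the Seifert genus. We call $s_N(K)$ \emph{maximal} if it equals $2(N-1)g(K)$. A strongly quasipositive knot has maximal $s_N$, and its Ozsv\'ath-Szab\'o invariant $\tau$ equals its genus. For $\tau$, Hedden proved the following converse.

\begin{theorem}\cite[Proposition 2.1]{Hedden}\label{thm-Hedden}
For a fibered knot $K$ in $S^3$, the following are equivalent:
\begin{itemize}
\item $K$ is strongly quasipositive;
\item the open book of $K$ supports the tight contact structure;
\item $\tau(K)=g(K)$.
\end{itemize}
\end{theorem}

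Cavallo \cite{Cavallo} extended this to links. Cheng, Hedden and Sarkar \cite{CHS} showed that the equality $\tau=g$ is preserved by Murasugi sums. Hedden remarked in \cite{Hedden} that his proof rests on a connection with contact geometry that had no established counterpart in Khovanov homology. This leaves the question of whether the Rasmussen invariant also detects tight fibered knots.

Hedden and Ording \cite{HO} found knots with $s_2=2g>2\tau$, and Lewark and Zibrowius \cite{LZ} explained such examples by a satellite formula. But these are satellites of winding number zero, which are never fibered. Moreover, Lewark \cite{Lewark} proved that the invariants $s_N$ are not proportional to each other. So, even if $s_2$ fails, one could hope that some other $s_N$, or all of them together, detect tightness. In this paper, we show that they do not. To our knowledge, this was not known for any $N$.

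We work with the equivariant Khovanov-Rozansky chain complex $C$ and its homology $H$ \cite{KR,Krasner,Wu-equi}. Set
\[
R=\C[e_1,\dots,e_N],\qquad P(x)=x^N-e_1x^{N-1}+\cdots+(-1)^Ne_N,\qquad A=R[x]/(P(x)).
\]
Then $R$ is the base ring and $A$ is the homology of the unknot. We use the grading conventions of Khovanov homology: $\deg x=-2$, $\deg e_i=-2i$, the element $1\in A$ has degree $N-1$, and the complex of a positive diagram lies in non-negative homological gradings.\footnote{To pass to the conventions of \cite{KR,Wu-2-braids}, take the mirror image and replace $q$ by $q^{-1}$.} The word ``degree" always refers to the $q$-grading, and $\{q^s\}$ raises degrees by $s$.

\subsection{An overtwisted fibered knot} We normalize the invariant $d_3$ of plane fields so that it is $-\frac12$ on the tight contact structure of $S^3$.

\begin{theorem}\label{thm-main}
There is a hyperbolic fibered knot $K$ of genus $2$ such that
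\begin{enumerate}
\item $s_N(K)=4(N-1)$ for all $N\geq2$;
\item $K$ supports the overtwisted contact structure with $d_3=\frac32$. It is not strongly quasipositive, and $\tau(K)=1$.
\end{enumerate}
\end{theorem}

The knot is explicit. A left-handed trefoil on the standard torus and the cores of the two complementary solid tori, suitably oriented, form a fibered link whose fiber is a pair of pants. We get $K$ by plumbing two positive Hopf bands onto this fiber.

Part (1) follows from a stronger statement. It shows that changing the deformation, as in \cite{LL}, does not help either.

\begin{theorem}\label{thm-summand}
For the knot $K$ in Theorem \ref{thm-main} and every $N\geq2$, the module $A\{q^{4(N-1)}\}$, placed in homological grading $0$, is a direct summand of the complex of graded $R$-modules $C(K)$. Thus, if $P$ is specialized to any complex polynomial with distinct roots, the filtered homology of $K$ is that of the unknot shifted by $4(N-1)$.
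\end{theorem}

\subsection{A full twist on four strands} Let $\Theta$ be the left-handed full twist on four strands, with the first two oriented upward and the last two downward. Suppose that a diagram of a link $L$ contains four parallel arcs with these orientations, marked by $x_1,\dots,x_4$. Denote by $L^\Theta$ the link obtained by inserting $\Theta$ into these arcs. Since $\Theta$ is a pure braid, the components of $L^\Theta$ correspond to those of $L$. Our main tool is the following theorem. The states of a link are reviewed in Subsection \ref{subsec-review}.

\begin{theorem}\label{thm-twist}
Let $N\geq2$.
\begin{enumerate}
\item There is a degree-preserving $R$-linear map $T:H^0(L)\rightarrow H^0(L^\Theta)$ that commutes with the variable of each component, is non-zero on the summand of each constant state, and satisfies
\[
(x_1+x_2-x_3-x_4)\circ T=0.
\]
\item If the diagram of $L$ has at most one negative crossing, then $H^i(L^\Theta)=0$ for $i<0$.
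\end{enumerate}
\end{theorem}

For $N=2$, maps of this kind are known for any number of strands from the works of Rozansky \cite{Rozansky}, Manolescu, Marengon, Sarkar and Willis \cite{MMSW}, and Manolescu and Neithalath \cite{MN}. For $N\geq3$, the monotonicity of $s_N$ under such twists is recorded as unknown in \cite{DKLT}. We prove the case we need with the two tools that Wu applied to $2$-cables in \cite{Wu-2-braids}: the simplified complex of a $2$-braid and fork sliding.

\subsection{Contact structures and Hopf plumbing} Theorem \ref{thm-main} has two quick consequences.

\begin{corollary}\label{cor-family}
For all integers $n\geq1$ and $g\geq2n$, there is a fibered knot of genus $g$ that has maximal $s_N$ for all $N\geq2$, has $\tau=g-n$, and supports the overtwisted contact structure with $d_3=2n-\frac12$.
\end{corollary}

\begin{proof}
Take the connected sum of $n$ copies of $K$ and $g-2n$ right-handed trefoils. The invariants $g$, $s_N$, $\tau$ and $d_3+\frac12$ are all additive.
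\end{proof}

By \cite{CHS}, plumbing positive Hopf bands preserves the equality $\tau=g$. This fails for every $s_N$, even among fibered knots.

\begin{corollary}\label{cor-plumbing}
There is a fibered knot $K'$, obtained from $K$ by plumbing positive Hopf bands, such that $s_N(K')$ is not maximal for any $N\geq2$.
\end{corollary}

\begin{proof}
Let $E$ be the figure-eight knot. By \cite{Giroux}, there is a fibered knot $J$ supporting an overtwisted contact structure such that $E\# J$ has $d_3=\frac32$. By \cite{Eliashberg}, $K$ and $E\#J$ support isotopic contact structures. So they have a common positive stabilization $K'$ \cite{Giroux,GG}, which we may assume to be a knot. The fiber of $K'$ contains the fiber of $E$. Removing the latter gives a cobordism of genus $g(K')-1$ from $E$ to $K'$. Since $s_N(E)=0$, we get $s_N(K')\leq 2(N-1)(g(K')-1)$.
\end{proof}

Our construction only reaches the overtwisted contact structures for which $d_3+\frac12$ is positive and even.

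\begin{question}
Is every overtwisted contact structure on $S^3$ supported by a fibered knot with maximal $s_N$?
\end{question}

\subsection{Organization of this paper} Section \ref{sec-twist} lists the properties of the Khovanov-Rozansky homology that we use and contains the proof of Theorem \ref{thm-twist}. Section \ref{sec-knot} contains the construction of $K$ and the proofs of Theorems \ref{thm-summand} and \ref{thm-main}.

\section{The Full Twist on Four Strands}\label{sec-twist}

In this section, we prove Theorem \ref{thm-twist}. The main step is to find a particular class in the homology of the closure of $\Theta$.

\subsection{Review of the equivariant homology}\label{subsec-review} For a closed knotted MOY graph $D$, $C(D)$ is a bounded complex of finitely generated free graded $R$-modules. Disjoint unions correspond to tensor products. A marked point on a thin edge gives a variable acting on $C(D)$. Homotopy equivalences between complexes of tangles commute with the variables at the end points and can be glued into larger diagrams.

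Write $\Gamma_0$ for two parallel upward arcs and $\Gamma_1$ for the wide edge with the same four ends. We need the following known facts. See \cite{KR,Krasner,Wu-equi} for the construction by matrix factorizations and \cite{ETW,RW} for the construction by foams.

\begin{enumerate}
\item[(H1)] \emph{Crossings.} Let $D_+$, $D_-$, $D_0$ and $D_1$ agree outside a disk, in which they are a positive crossing, a negative crossing, $\Gamma_0$ and $\Gamma_1$. Then
\[
C(D_+)=\big[\,\underline{C(D_0)}\xrightarrow{\chi^0}C(D_1)\{q\}\,\big]\{q^{N-1}\},\qquad
C(D_-)=\big[\,C(D_1)\{q^{-1}\}\xrightarrow{\chi^1}\underline{C(D_0)}\,\big]\{q^{1-N}\},
\]
where the underlined terms have no homological shift. Moreover, $\chi^1\circ\chi^0=\pm(x-x')$, where $x$ and $x'$ mark the two arcs of $\Gamma_0$.

\item[(H2)] \emph{Cobordisms.} A movie of an oriented link cobordism $S$ from $L$ to $L'$ gives a chain map, and so a map $S_\ast:H^i(L)\rightarrow H^i(L')$, of degree $(N-1)\chi(S)$. If $x$ marks a point of $L$ and $x'$ marks a point of $L'$ on the same component of $S$, then $S_\ast\circ x=x'\circ S_\ast$. In particular, the action of a variable on $H(L)$ depends only on its component.

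\item[(H3)] \emph{States} \cite{Gornik,Lobb-slice,Wu-filtration,ETW}. Let $\KK=\C(\lambda_1,\dots,\lambda_N)$ be the splitting field of $P$, so that $P(x)=\prod_i(x-\lambda_i)$. A state of a link $L$ is a function $\varphi$ from its components to $\{\lambda_1,\dots,\lambda_N\}$. The space $H(L)\otimes_R\KK$ is a direct sum of lines $V_\varphi$, one for each state, and the variable of a component acts on $V_\varphi$ by the value of $\varphi$. Each $V_\varphi$ lies in an even homological grading, which is $0$ if $\varphi$ is constant. If $S$ has no closed components, then the entry $V_\varphi\rightarrow V_{\varphi'}$ of $S_\ast$ is non-zero exactly when $\varphi$ and $\varphi'$ together extend to a locally constant function on $S$.

\item[(H4)] \emph{Duality.} For the mirror image $\overline{D}$ of a link diagram $D$, we have $C(\overline{D})\cong\mathrm{Hom}_R(C(D),R)$, compatibly with the variables. A functional that raises degrees by $d$ has degree $d$.

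\item[(H5)] \emph{The closed wide edge.} The homology of the closure of $\Gamma_1$ is
\[
R[x,x']\Big/\Big(P(x),\ \frac{P(x)-P(x')}{x-x'}\Big),
\]
where $x$ and $x'$ mark the thin edges and $1$ has degree $2N-3$. Over $\KK$, the joint eigenvalues of $(x,x')$ are the pairs $(\lambda_i,\lambda_j)$ with $i\neq j$.

\item[(H6)] \emph{The full twist on two parallel strands} \cite[Theorem 1.1]{Wu-2-braids}. For the positive crossing $\sigma$,
\begin{align*}
C(\sigma^2)&\simeq\big[\,\underline{C(\Gamma_0)}\rightarrow C(\Gamma_1)\{q\}\rightarrow C(\Gamma_1)\{q^3\}\,\big]\{q^{2(N-1)}\},\\
C(\sigma^{-2})&\simeq\big[\,C(\Gamma_1)\{q^{-3}\}\rightarrow C(\Gamma_1)\{q^{-1}\}\rightarrow\underline{C(\Gamma_0)}\,\big]\{q^{-2(N-1)}\}.
\end{align*}
The proof, by the second MOY decomposition and Gaussian elimination, is the same over $R$.

\item[(H7)] \emph{Fork sliding} (\cite[Theorem 12.1]{Wu-color}, \cite[Theorem 7.1]{Wu-equi}). Let $\hat{C}$ be the complex obtained by omitting the overall shifts $\{q^{\pm(N-1)}\}$ in (H1). It extends to crossings between edges of colors $a,b\in\{1,2\}$, where wide edges have color $2$. The complex of a crossing of sign $\pm$ has one MOY graph, shifted by $\{q^{\pm i}\}$, in each homological grading $\pm i$ with
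\[
ab-\min(a,b)\leq i\leq ab.
\]
If $a=b$, the graph with the smallest $i$ consists of two parallel edges. Sliding a fork over or under an edge does not change the homotopy type of $\hat{C}$.\footnote{In \cite{Wu-color,Wu-equi}, the term with $i=ab$ is the unshifted one. We have moved both gradings by $\pm ab$. The sum of these numbers over all crossings is unchanged by a fork slide.}
\end{enumerate}

By the component of a class in $H(L)$ at a state $\varphi$, we mean its image in $V_\varphi$. A class is $R$-torsion exactly when all of its components vanish.

\subsection{Doubled clasps} A clasp is an oriented $2$-strand tangle consisting of one full twist. Its strands may be parallel or antiparallel, and its two crossings have the same sign. A \emph{doubled clasp} is obtained by replacing each strand with a pair of parallel strands in the same direction. So it has eight crossings of that sign.

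Let $\sigma_1,\sigma_2,\sigma_3$ be the standard generators of the $4$-strand braid group, and set $X=\sigma_2\sigma_1\sigma_3\sigma_2$. The right-handed full twist is $\Delta_4^2=\sigma_1^2\sigma_3^2X^2$. Therefore, as an unoriented braid,
\begin{equation}\label{eq-Theta}
\Theta=\sigma_1^{-2}\sigma_3^{-2}X^{-2}.
\end{equation}
With the orientation of $\Theta$, the factors $\sigma_1^{-2}$ and $\sigma_3^{-2}$ are negative full twists on parallel strands, and $X^{-2}$ is a \emph{positive} doubled clasp.

\begin{lemma}\label{lemma-clasp}
Let $Y$ be a doubled clasp. Let $Y_1$ (resp. $Y_2$) be obtained by adding a wide edge at an end of one pair (resp. of each pair).
\begin{enumerate}
\item If $Y$ is positive, then $C(Y_1)$ and $C(Y_2)$ are homotopic to complexes of MOY graphs in homological gradings $\geq4$.
\item If $Y$ is negative, they are homotopic to such complexes in homological gradings $\leq-4$. If $Y$ is $X^{-2}$ with all strands oriented upward, then the term of the complex for $Y_2$ in homological grading $-4$ is $C(\Gamma_1\sqcup\Gamma_1)\{q^{-4-8(N-1)}\}$.
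\end{enumerate}
\end{lemma}

\begin{proof}
Slide the inner fork of each wide edge through the clasp. Then $Y_1$ becomes a diagram with four crossings of colors $1$ and $2$, and $Y_2$ becomes a diagram with two crossings of colors $2$ and $2$. In (H7), a crossing of the first kind has $i\geq1$, and a crossing of the second kind has $i\geq2$. This gives the bounds.

In the last case of the lemma, the extreme term is obtained by replacing both crossings with parallel wide edges. This is the graph $\Gamma_1\sqcup\Gamma_1$ with the shift $\{q^{-4}\}$. Passing from $\hat{C}(Y_2)$ to $C(Y_2)$ contributes $\{q^{-8(N-1)}\}$.
\end{proof}

\subsection{The closure of $\Theta$} Let $W$ be the closure of $\Theta$, with components numbered by the strands. Its mirror image $\overline{W}$ has two useful descriptions.
\begin{itemize}
\item It consists of four fibers of the Hopf fibration, with the third and the fourth reversed.
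\item It is obtained from the negative Hopf link by replacing each component with its $(2,2)$ cable. So it is the closure of $\sigma_1^2\sigma_3^2X^{-2}$ with all strands oriented upward.
\end{itemize}
In the first description, the preimages of two disjoint arcs in the base are two disjoint annuli. So $\overline{W}$ bounds a pair of annuli joining component $1$ to $3$ and $2$ to $4$. It also bounds a pair joining $1$ to $4$ and $2$ to $3$. By (H2), these surfaces give classes $a,a'\in H^0(\overline{W})$ of degree $0$. By (H3), over $\KK$ we have
\begin{equation}\label{eq-a}
a=\sum_{i,j=1}^N a_{ij},\qquad a'=\sum_{i,j=1}^N a'_{ij},
\end{equation}
where $a_{ij}$ is a non-zero vector of the state $(\lambda_i,\lambda_j,\lambda_i,\lambda_j)$ and $a'_{ij}$ is a non-zero vector of the state $(\lambda_i,\lambda_j,\lambda_j,\lambda_i)$.

\begin{lemma}\label{lemma-generate}
$H^i(\overline{W})=0$ for $i>0$, and $H^0(\overline{W})$ is generated by $a$ and $a'$ over $R[x_1,x_2,x_3,x_4]$. After multiplying $a'$ by a non-zero complex number, we have $a_{ii}=a'_{ii}$ for all $i$.
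\end{lemma}

\begin{proof}
We use the second description of $\overline{W}$ and put the marked points on the four closing arcs. Apply (H6) to $\sigma_1^2$ and $\sigma_3^2$. The resulting complex has a filtration with nine subquotients $C_{jk}$, $0\leq j,k\leq2$, where $j$ and $k$ are the homological gradings of the terms taken from the two twists. The variables preserve this filtration, $C_{22}$ is a subcomplex, and $C_{00}$ is a quotient complex.

Up to a degree shift, $C_{00}$ is the complex of the negative diagram obtained by closing $X^{-2}$. So it lies in homological gradings $\leq0$. Its term in homological grading $0$ is $A^{\otimes4}\{q^{4(N-1)-8(N-1)}\}$, with one marked point on each circle. Thus, $H^0(C_{00})$ is generated over $R[x_1,\dots,x_4]$ by one element of degree $0$.

If $(j,k)\neq(0,0)$, then, by Lemma \ref{lemma-clasp}, the homology of $C_{jk}$ lies in homological gradings $\leq j+k-4$. This bound is negative unless $j=k=2$. By Lemma \ref{lemma-clasp} and (H5), $H^0(C_{22})$ is generated by one element of degree
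\[
2(2N-3)+\big(4(N-1)+6\big)+\big(-4-8(N-1)\big)=0.
\]

It follows that $H^i(\overline{W})=0$ for $i>0$ and that the sequence
\[
H^0(C_{22})\rightarrow H^0(\overline{W})\rightarrow H^0(C_{00})\rightarrow0
\]
is exact. So $H^0(\overline{W})$ is generated by two elements $z$ and $b$ of degree $0$, where $z$ comes from $H^0(C_{22})$. By (H5), the component of $z$ at every constant state is zero.

All the variables $x_i$ and $e_i$ have negative degree. So the degree $0$ part of $H^0(\overline{W})$ is spanned over $\C$ by $z$ and $b$. By \eqref{eq-a}, $a$ and $a'$ are linearly independent. Hence $\{a,a'\}$ and $\{z,b\}$ are both bases of this part. In particular, $a$ and $a'$ generate $H^0(\overline{W})$, and $z=ca-c'a'$ with $(c,c')\neq(0,0)$. Taking components at the constant states gives $ca_{ii}=c'a'_{ii}$ for all $i$. So $c$ and $c'$ are both non-zero, and we replace $a'$ by $\frac{c'}{c}a'$.
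\end{proof}

\begin{proposition}\label{prop-theta}
There is a class $\theta\in H^0(W)$ of degree $4(N-1)$ that has a non-zero component at every constant state and satisfies $(x_1+x_2-x_3-x_4)\theta=0$.
\end{proposition}

\begin{proof}
$C(\overline{W})$ is a bounded complex of free modules with no homology in positive homological gradings. So it is homotopic to a complex of projective modules in homological gradings $\leq0$, and (H4) gives
\[
H^0(W)\cong\mathrm{Hom}_R(H^0(\overline{W}),R).
\]
Normalize $a'$ as in Lemma \ref{lemma-generate}. The vectors $a_{ij}$, together with the vectors $a'_{ij}$ for $i\neq j$, form a basis of $H^0(\overline{W})\otimes_R\KK$. Since $a_{ii}=a'_{ii}$, there is a $\KK$-linear functional $\ve$ on this space such that, for all $i$ and $j$,
\[
\ve(a_{ij})=\ve(a'_{ij})=\frac{1}{P'(\lambda_i)P'(\lambda_j)}.
\]
Recall that $\sum_i\lambda_i^k/P'(\lambda_i)=h_{k-N+1}$ for $k\geq0$, where $h_m\in R$ is the $m$th complete symmetric polynomial in the roots and $h_m=0$ for $m<0$. Therefore,
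\begin{align*}
\ve(x_1^{k_1}x_2^{k_2}x_3^{k_3}x_4^{k_4}\,a)&=h_{k_1+k_3-N+1}\,h_{k_2+k_4-N+1},\\
\ve(x_1^{k_1}x_2^{k_2}x_3^{k_3}x_4^{k_4}\,a')&=h_{k_1+k_4-N+1}\,h_{k_2+k_3-N+1}.
\end{align*}
By Lemma \ref{lemma-generate}, $\ve$ induces an $R$-linear map $H^0(\overline{W})\rightarrow R$. These formulas show that it raises degrees by $4(N-1)$. Let $\theta\in H^0(W)$ be the corresponding class. Its components at the constant states are non-zero because $\ve(a_{ii})\neq0$. The operator $x_1+x_2-x_3-x_4$ annihilates every $a_{ij}$ and every $a'_{ij}$, so it annihilates $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-twist}]
(1) Place $W$ next to the four marked arcs of $L$. For $i=1,\dots,4$, join the $i$th closing arc of $W$ to the $i$th marked arc by a saddle. These four nested saddles form a cobordism $S$ from $W\sqcup L$ to $L^\Theta$ with $\chi(S)=-4$. Define
\[
T(y)=S_\ast(\theta\otimes y).
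\]
By (H2), $T$ preserves degrees. Each component of $S$ contains exactly one component of $L$ and the corresponding component of $L^\Theta$. The $i$th component of $W$ lies on the same component of $S$ as the $i$th marked arc. So (H2) implies that $T$ commutes with the variables and that
\[
(x_1+x_2-x_3-x_4)T(y)=S_\ast\big(((x_1+x_2-x_3-x_4)\theta)\otimes y\big)=0.
\]
Let $v$ span the summand of the constant state of $L$ with value $\lambda_i$. Let $\theta_i$ be the component of $\theta$ at the constant state with the same value. By (H3) and Proposition \ref{prop-theta}, $T(v)=S_\ast(\theta_i\otimes v)\neq0$.

(2) Apply (H6) to the factors $\sigma_1^{-2}$ and $\sigma_3^{-2}$ in \eqref{eq-Theta}. As before, we get a filtration with nine subquotients, now with homological shifts $-j-k$, where $0\leq j,k\leq2$. If $j=k=0$, the remaining crossings of $\Theta$ are positive. Otherwise, Lemma \ref{lemma-clasp} shows that the contribution of $\Theta$ lies, up to homotopy, in homological gradings $\geq4-j-k\geq0$. There is at most one negative crossing outside $\Theta$. So each subquotient is homotopic to a complex of free $R$-modules in homological gradings $\geq-1$.

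For such a complex, $H^i=0$ for $i<-1$ and $H^{-1}$ is torsion-free. This pair of properties is preserved by extensions, so it holds for $C(L^\Theta)$. But $H^{-1}(L^\Theta)$ is torsion by (H3). Thus, it is zero.
\end{proof}

\section{The Fibered Knot}\label{sec-knot}

In this section, we construct $K$ and prove Theorems \ref{thm-summand} and \ref{thm-main}. We begin with a link of three components.

\subsection{A pair of pants} Let $\beta=\sigma_1^{-1}\sigma_2^{-2}$, viewed as a $4$-braid with the first two strands oriented upward and the last two downward. From now on, $L$ denotes the closure of $\Theta\beta$. The first two strands form a left-handed trefoil $L_0$. The third and fourth strands form unknots $L_1$ and $L_2$. Counting crossings gives
\begin{equation}\label{eq-linking}
\lk(L_0,L_1)=3,\qquad\lk(L_0,L_2)=2,\qquad\lk(L_1,L_2)=-1.
\end{equation}

\begin{lemma}\label{lemma-pants}
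$L$ is a fibered link whose fiber $F_0$ is a pair of pants. The framings that $F_0$ induces on $L_0$, $L_1$ and $L_2$ are $-5$, $-2$ and $-1$.
\end{lemma}

\begin{proof}
In the unit sphere of $\C^2$, let $M_0=\{z^2=w^3\}$, $M_1=\{z=0\}$ and $M_2=\{w=0\}$, with their complex orientations. As $\arg w$ runs once around the circle, the three points $z=0,\pm w^{3/2}$ rotate by $3\pi$. So $M_0\cup M_1$ is the closure of $\Delta_3^3$ with axis $M_2$, where $\Delta_3=\sigma_2\sigma_1\sigma_2$. Hence $M_0\cup M_1\cup M_2$ is the closure of
\[
\Delta_3^3\cdot\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3=\Delta_3\Delta_4^2,
\]
which is conjugate to $\Delta_4^2\sigma_1\sigma_2^2$. This shows that $L$ is the mirror image of $M=M_0\cup(-M_1)\cup(-M_2)$.

The function $f=(z^2-w^3)/(zw)$ has a simple zero along $M_0$ and simple poles along $M_1$ and $M_2$. Under the circle action $\zeta\cdot(z,w)=(\zeta^3z,\zeta^2w)$, it is multiplied by $\zeta^{6-5}=\zeta$. Therefore, $f/|f|$ is an open book with binding $M$, and each page meets every orbit in $S^3\setminus M$ exactly once. The orbit space of $S^3$ is a $2$-sphere, and $M$ consists of three orbits. So the pages are pairs of pants.

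The framing of $L_i$ induced by a Seifert surface is $-\sum_{j\neq i}\lk(L_i,L_j)$. The stated values follow from \eqref{eq-linking}.
\end{proof}

Denote by $u_i$ the variable of the component $L_i$.

\begin{lemma}\label{lemma-class}
$H^i(L)=0$ for $i<0$. Moreover, there is a non-torsion class $y_0\in H^0(L)$ of degree $3(N-1)$ such that $u_0y_0=u_1y_0=u_2y_0$.
\end{lemma}

We prove this after a general lemma about plumbing.

\subsection{Plumbing positive Hopf bands} Let $F$ be a Seifert surface and $\alpha$ a properly embedded arc in $F$. Denote by $F\ast\alpha$ the result of plumbing a positive Hopf band along $\alpha$, and by $F\setminus\alpha$ the result of cutting $F$ along $\alpha$. We call $F$ \emph{non-negative} if $H^i(\partial F)=0$ for $i<0$. This holds, for example, if $\partial F$ has a diagram without negative crossings.

\begin{lemma}\label{lemma-plumbing}
Assume that $F$ and $F\setminus\alpha$ are non-negative. Let $x$ and $x'$ be the variables of the components of $\partial F$ containing the two ends of $\alpha$. Then $F\ast\alpha$ is non-negative, and there is an injective $R$-linear map
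\[
\pi:H^0(\partial(F\ast\alpha))\rightarrow H^0(\partial F)
\]
of degree $1-N$ whose image is the kernel of $x-x'$. It commutes with the variables of all marked points away from the new band.
\end{lemma}

\begin{proof}
$F\ast\alpha$ is the union of $F$ and a band that runs parallel to $\alpha$ and has a full twist. The edges of this band cross twice, positively. Smoothing one of these crossings cuts the band and gives $\partial F$. The two arcs of the smoothing lie on the components containing the ends of $\alpha$. Changing the crossing untwists the band, and the resulting surface compresses to $F\setminus\alpha$. So we may apply (H1) with
\[
D_+=\partial(F\ast\alpha),\qquad D_0=\partial F,\qquad D_-=\partial(F\setminus\alpha).
\]
Omitting degree shifts, we get exact sequences
\begin{gather}
H^{i-1}(D_-)\rightarrow H^i(D_1)\xrightarrow{\chi^1}H^i(D_0),\label{eq-exact-}\\
H^{i-1}(D_1)\rightarrow H^i(D_+)\xrightarrow{\pi}H^i(D_0)\xrightarrow{\chi^0}H^i(D_1).\label{eq-exact+}
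\end{gather}
By \eqref{eq-exact-}, $H^i(D_1)=0$ for $i<0$, and $\chi^1$ is injective on $H^0(D_1)$. Then \eqref{eq-exact+} shows that $H^i(D_+)=0$ for $i<0$ and that $\pi$ maps $H^0(D_+)$ isomorphically onto
\[
\ker\chi^0=\ker(\chi^1\circ\chi^0)=\ker(x-x').
\]
The map $\pi$ is the projection onto the underlined term in (H1). So it has degree $1-N$ and commutes with the variables.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma-class}]
With our orientations, the two crossings of $\sigma_2^{-2}$ are positive. So $\beta$ has exactly one negative crossing, and the first statement follows from Theorem \ref{thm-twist}(2).

The closure $\hat\beta$ of $\beta$ is the split union of a positive Hopf link and an unknot. The components of the Hopf link correspond to $L_0$ and $L_1$, and the unknot corresponds to $L_2$. Apply Lemma \ref{lemma-plumbing} to an arc in a disk. It shows that $1\in A$ lifts to a non-torsion class $h$ of degree $2(N-1)$ in $H^0$ of the positive Hopf link. Since $\pi$ is injective, $(u_0-u_1)h=0$. So $h$ has a non-zero component at some constant state. The element $1\in A$ has a non-zero component at every state of the unknot. Thus, $h\otimes1\in H^0(\hat\beta)$ has degree $3(N-1)$ and a non-zero component at some constant state.

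Let $y_0=T(h\otimes1)$, where $T$ is given by Theorem \ref{thm-twist}(1). Since $T$ commutes with the variables, it maps the summand of each state to the summand of the same state. So $y_0$ is not torsion. It has degree $3(N-1)$ and satisfies
\[
(u_0-u_1)y_0=0,\qquad(2u_0-u_1-u_2)y_0=0.
\]
These two equations give $u_0y_0=u_1y_0=u_2y_0$.
\end{proof}

Choose disjoint arcs $\alpha_1$ and $\alpha_2$ in $F_0$ such that $\alpha_i$ joins $L_0$ to $L_i$. Define
\[
F_1=F_0\ast\alpha_1,\qquad F_2=F_1\ast\alpha_2,\qquad K=\partial F_2.
\]
Each plumbing merges two boundary components, and $\chi(F_2)=-3$. So $K$ is a fibered knot of genus $2$. By Lemma \ref{lemma-pants},
\begin{itemize}
\item $F_0\setminus\alpha_1$ is isotopic to a collar of $L_2$, an unknotted annulus with framing $-1$;
\item $F_0\setminus\alpha_2$ is isotopic to a collar of $L_1$, an unknotted annulus with framing $-2$;
\item cutting $F_0$ along both arcs gives a disk.
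\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-summand}]
The boundary of an unknotted annulus with framing $-n<0$ has a diagram with $2n$ crossings, all positive. So the three surfaces above are non-negative. By Lemma \ref{lemma-plumbing}, so is $F_1\setminus\alpha_2=(F_0\setminus\alpha_2)\ast\alpha_1$. By Lemma \ref{lemma-class}, so is $F_0$.

Apply Lemma \ref{lemma-plumbing} to $F_0$ and $\alpha_1$. It shows that $F_1$ is non-negative. Since $(u_0-u_1)y_0=0$, the class $y_0$ lifts to a class $y_1\in H^0(\partial F_1)$ of degree $4(N-1)$. Let $u_0$ and $u_2$ mark the ends of $\alpha_2$. Then $\pi((u_0-u_2)y_1)=(u_0-u_2)y_0=0$, and so $(u_0-u_2)y_1=0$. Now apply Lemma \ref{lemma-plumbing} to $F_1$ and $\alpha_2$. It lifts $y_1$ to a class $y\in H^0(K)$ of degree $5(N-1)$. This class is not torsion, because its image $y_0$ is not.

Removing a disk from $F_2$ gives a connected cobordism of Euler characteristic $-4$ from $K$ to the unknot. Let $\Phi:C(K)\rightarrow A$ be the associated chain map. By (H3), it induces an isomorphism on homology over $\KK$. So $\Phi(y)$ is a non-zero element of $A$ of degree $5(N-1)-4(N-1)=N-1$. The part of $A$ of this degree is $\C\cdot1$. After scaling $y$, we have
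\begin{equation}\label{eq-unit}
\Phi(y)=1.
\end{equation}
Choose a homogeneous cycle $\tilde{y}$ representing $y$ and a marked point $x$ on $K$. Define an $R$-linear chain map $A\{q^{4(N-1)}\}\rightarrow C(K)$ by $x^i\mapsto x^i\tilde{y}$ for $0\leq i<N$. It preserves degrees and, by (H2) and \eqref{eq-unit}, is a right inverse of $\Phi$. This gives the direct summand.

If $P$ is specialized to a polynomial with distinct roots, the homology of a knot has dimension $N$ \cite{Gornik,Wu-filtration}. So all of it comes from this summand.
\end{proof}

\subsection{The contact structure} It remains to determine the geometric properties of $K$. The open books of $S^3$ whose page is a pair of pants were studied by Etnyre and Ozbagci \cite{EO}. We include the computation for the one we use.

\begin{lemma}\label{lemma-d3}
The contact structure supported by $K$ has $d_3=\frac32$.
\end{lemma}

\begin{proof}
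Plumbing positive Hopf bands does not change the contact structure, so we work with $L$. Its monodromy is $t_0^{k_0}t_1^{k_1}t_2^{k_2}$, where $t_i$ is the right-handed Dehn twist about a curve $\gamma_i$ parallel to $L_i$. The variation of the monodromy is minus the inverse of the Seifert matrix. In the basis $L_1,L_2$, equation \eqref{eq-linking} and Lemma \ref{lemma-pants} give
\[
\begin{pmatrix}k_0+k_1&k_0\\k_0&k_0+k_2\end{pmatrix}
=-\begin{pmatrix}-2&-1\\-1&-1\end{pmatrix}^{-1}
=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\]
So the monodromy is $t_0^{-1}t_1^2t_2^3$.

The open book with monodromy $t_1t_2$ is the connected sum of two positive Hopf bands and supports the tight $S^3$. In it, $\gamma_1$ and $\gamma_2$ are Legendrian unknots with $(tb,rot)=(-1,0)$, and $\gamma_0$ is a Legendrian unknot with $(tb,rot)=(-2,\pm1)$. Our contact structure is obtained by contact $(-1)$-surgeries on $\gamma_1$ and two parallel copies of $\gamma_2$, and a contact $(+1)$-surgery on $\gamma_0$. Orient $\gamma_0$ to be homologous to $\gamma_1+\gamma_2$. Then the linking matrix is
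\[
Q=\begin{pmatrix}-2&0&0&-1\\0&-2&-1&-1\\0&-1&-2&-1\\-1&-1&-1&-1\end{pmatrix}.
\]
The upper left $3\times3$ block is negative definite, and its Schur complement is $-1+\frac12+\frac23=\frac16$. So $Q$ has signature $\sigma=-2$. The vector of rotation numbers is $r=(0,0,0,\pm1)$, and $c^2=rQ^{-1}r^T=6$. The trace of the surgery has Euler characteristic $\chi=5$, and there is one contact $(+1)$-surgery. By \cite[Corollary 3.6]{DGS},
\[
d_3=\frac{c^2-3\sigma-2\chi}{4}+1=\frac{6+6-10}{4}+1=\frac32.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is the case $P(x)=x^N-1$ of Theorem \ref{thm-summand}.

The only tight contact structure on $S^3$ has $d_3=-\frac12$. So, by Lemma \ref{lemma-d3}, $K$ supports an overtwisted one. By Theorem \ref{thm-Hedden}, $K$ is not strongly quasipositive and $\tau(K)\leq1$.

For the opposite inequality, cut $F_2$ along an arc of $F_0$ that is parallel to $\alpha_1$ and misses the two plumbing regions. The result $G$ is a positive Hopf band with two more positive Hopf bands plumbed onto it. It has two boundary components. Plumbing one more positive Hopf band to join them gives a strongly quasipositive knot $K''$ of genus $2$. Each of $K$ and $K''$ differs from $\partial G$ by one saddle. So they are related by a cobordism of genus $1$, and $\tau(K)\geq\tau(K'')-1=1$.

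Finally, we show that $K$ is hyperbolic. The skein triple in the proof of Lemma \ref{lemma-plumbing} gives
\[
\nabla(\partial(F\ast\alpha))=\nabla(\partial(F\setminus\alpha))+z\nabla(\partial F)
\]
for the Conway polynomial. The Seifert matrix of $F_0$ is symmetric with determinant $1$, so $\nabla(L)=z^2$. Thus, $\nabla(\partial F_1)=z+z^3$, $\nabla(\partial(F_1\setminus\alpha_2))=1+2z^2$ and $\nabla(K)=1+3z^2+z^4$. So the Alexander polynomial of $K$ is the irreducible polynomial $t^4-t^3+t^2-t+1$.

Suppose that $K$ is a satellite with non-trivial companion $J$ and winding number $w\geq0$. Since $K$ is fibered, $J$ is fibered and $w\neq0$. Then $\Delta_J(t^w)$ is a non-constant factor of $\Delta_K(t)$, which forces $w=1$ and $g(J)=2=g(K)$. By Schubert's genus formula, $K$ cobounds an annulus with a longitude of the companion solid torus. So $K$ is the core of this solid torus, a contradiction. Also, $K$ is not a torus knot, because the torus knots of genus $2$ have $\tau=\pm2$. By Thurston's theorem, $K$ is hyperbolic.
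\end{proof}

\end{document}
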